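\documentclass[11pt, leqno]{amsart}
\usepackage{amsthm, amsmath, amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\fO}{\mathfrak O}

\begin{document}

\title{Parahoric subgroups over an arbitrary residue field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract}
{\footnotesize We extend the description of parahoric subgroups in \cite{HR} to all reductive
groups over a strictly henselian field with arbitrary residue field. This requires a refinement of
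the Kottwitz homomorphism by a finite $p$-group. The refinement can be dispensed with for all groups
if and only if the residue field is perfect, and it can be needed for simply connected groups.}

\bigskip

Throughout, $L$ is a strictly henselian discretely valued field with ring of integers $O$, valuation
$v$, uniformizer $\pi$ and absolute Galois group $I$. Its residue field $k$ has characteristic $p>0$
and is {\em not} assumed perfect. We write $G$ for a connected reductive $L$-group, $\cB$ for its
reduced building, and $\pi_1(G)$ for its algebraic fundamental group, so that
$\pi_1(G)_I=X^*(\hat Z(G)^I)$.

Haines and Rapoport (\cite{HR}, Prop.~3) identify the parahoric subgroup of a facet $F$ with
\[
K_F=\Fix(F)\cap\Ker\kappa_G ,
\]
where $\kappa_G:G(L)\to\pi_1(G)_I$ is the homomorphism of Kottwitz \cite{Ko}. Their proof uses
Steinberg's theorem that $G$ is quasi-split, and so presupposes that $k$ is perfect, as does the
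account in \cite{KP}, 11.5. For imperfect $k$, Bruhat and Tits \cite{BTII} construct the parahoric
group schemes of quasi-split groups; for other groups their existence is a hypothesis in \cite{P1},
\cite{P2}. We shall make no assumption on $k$ or on $G$.

\medskip

We first collect what we use. Let $S$ be a maximal split torus, with centralizer $Z$, normalizer $N$
and apartment $A$. Let $G(L)^1$ be the common kernel of the $v\circ\chi$ for the $L$-characters
$\chi$ of $G$. The group $Z_b=Z(L)^1$ is the maximal bounded subgroup of $Z(L)$. Let $G^+$ be the
normal subgroup generated by the root groups $U_a(L)$, so that $G(L)=Z(L)G^+$, and put $G^b=Z_bG^+$.
\begin{itemize}
\item[(B1)] The root datum of $G(L)$ has a valuation compatible with $v$. The resulting building
$\cB$ is canonical, and a subgroup of $G(L)$ is bounded if and only if it lies in $G(L)^1$ and fixes
a point of $\cB$. This is due to Rousseau \cite{Ro}, completed by \cite{MSV}; see \cite{Z}, \S1.
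\item[(B2)] $G^b$ preserves types, and $G^+$ is transitive on pairs consisting of an apartment and
an alcove in it. The fixer in $G^b$ of a non-empty bounded set $\Omega\subset A$ is $Z_bU_\Omega$,
where $U_\Omega$ is generated by the elements of the $U_a(L)$ fixing $\Omega$ (\cite{BTI}, 6.5, 7.1,
7.4).
\end{itemize}
A {\em model} of $G$ is a smooth affine $O$-group scheme with generic fiber $G$. We call it
{\em connected} if its special fiber is.
\begin{itemize}
\item[(M1)] Let $\mathcal X,\mathcal Y$ be smooth affine $O$-schemes. A morphism
$\mathcal X_L\to\mathcal Y_L$ extends over $O$ if it maps into $\mathcal Y(O)$ a subset of
$\mathcal X(O)$ with dense image in $\mathcal X_k$, for instance $\mathcal X(O)$ itself
(\cite{BTII}, 1.7).
\item[(M2)] The stabilizer in $G(L)$ of a lattice in a faithful representation is the group of
$O$-points of a model (smoothen the schematic closure, \cite{BLR}, 7.1, Thm.~5).
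\item[(M3)] Homomorphisms from a diagonalizable group to a smooth affine $O$-group are parametrized
by a smooth $O$-scheme, hence lift from $k$ to $O$. Their kernels are diagonalizable, hence flat
(\cite{SGA3}, XI 4.2, IX 6.8).
\item[(M4)] Weil restriction along a finite flat map preserves smooth affine groups with connected
fibers. The fixed locus of a finite group of order prime to $p$ on a smooth scheme over $O$ or $k$
is smooth (\cite{CGP}, A.5.9, A.8.10).
\item[(St)] Let $\sigma$ be an automorphism of finite order prime to $p$ of a connected linear
algebraic group $H$ over $\bar k$. Then $\sigma$ stabilizes a Borel subgroup and a maximal torus in
it (\cite{St}, 7.5). The order of $\pi_0(H^\sigma)$ is prime to $p$: the fixed points in the unipotent
radical are connected, and for reductive $H$ every component meets this torus (\cite{St}, \S8).
\end{itemize}

Every bounded subgroup stabilizes a lattice, so maximal bounded subgroups are of the form (M2).
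Taking direct sums, so are their finite intersections. The stabilizer of a vertex $x$ in $G(L)^1$ is
maximal bounded by (B1): it fixes no other point, because it induces on each apartment through $x$
the reflections in all walls through $x$. Hence the following definition makes sense.

\begin{Definition}
Let $\Omega$ be a non-empty bounded subset of an apartment. Let $\cG_\Omega$ be the model whose
$O$-points are the elements of $G(L)^1$ fixing the vertices of all facets that meet $\Omega$. Let
$\cG^\circ_\Omega$ be its identity component and $P^\circ_\Omega=\cG_\Omega^\circ(O)$. The
{\em parahoric subgroups} are the $P_F^\circ$ for facets $F$. They generate a normal subgroup
$G(L)^0$, and we denote the quotient map by
\[
\eta_G:G(L)\longrightarrow \Pi(G)=G(L)/G(L)^0 .
\]
\end{Definition}

\begin{Remark}\label{kott}
To define $\kappa_G$, choose a complete discretely valued extension $L^\sharp$ of $L$ with
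uniformizer $\pi$ and algebraically closed residue field. Let $I^\sharp$ be its Galois group. Compose
the Kottwitz homomorphism $\kappa^\sharp:G(L^\sharp)\to\pi_1(G)_{I^\sharp}$ with the projection to
$\pi_1(G)_I$, and restrict to $G(L)$.

This is the only family of homomorphisms which is functorial in $G$ and equals $v$ for $\Gm$. Indeed,
characters determine such a family when $\pi_1(G)_I$ is torsion-free, and any $G(L)$ is the image of
the $L$-points of such a group. To find one, take a $z$-extension, with cocenter $D$, and pull it back
to the torus with cocharacters $X_*(D)\times_{X_*(D)_I}\Z^r$, for a surjection $\Z^r\to X_*(D)_I$.
\end{Remark}

\begin{thm}\label{main}
Let $G$ be any connected reductive group over $L$.

{\rm (i)} For every non-empty bounded subset $\Omega$ of an apartment,
\[
P^\circ_\Omega=\Fix(\Omega)\cap\Ker\eta_G .
\]
This is the largest subgroup of $\Fix(\Omega)$ which is the group of $O$-points of a connected model.
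The homomorphism $\eta_G$ is functorial in $G$ and in $L$.

{\rm (ii)} $\kappa_G$ factors through a homomorphism $\Pi(G)\to\pi_1(G)_I$ whose kernel $\Delta(G)$
and cokernel are finite $p$-groups. In particular $P_F^\circ$ is normal in $K_F$, of index a power of
$p$. The kernel and cokernel vanish if $G$ splits over a tame extension.

{\rm (iii)} Let $p\geq5$. Then $\Pi(G)$ is abelian. If $G$ is semisimple and simply connected, and has
no geometric factor of type $A_{n-1}$ with $p^2\mid n$, then $\Pi(G)=1$ and $P_F^\circ=K_F=\Fix(F)$.
\end{thm}

The maximality in (i) shows that $P_\Omega^\circ$ is the group of Bruhat and Tits when $G$ is
quasi-split. In that case the formula in (i) goes back to \cite{BTII}, 5.2.11--12. For perfect $k$ one
has $\Pi(G)=\pi_1(G)_I$ by \cite{HR}, Lemma 17, and we shall use this over $L^\sharp$. The next theorem
shows that the $p$-group in (ii) and the exception in (iii) cannot be removed.

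\begin{thm}\label{sharp}
{\rm (i)} Let $k$ be imperfect and $q>1$ a power of $p$. There is a torus $T$ with $X_*(T)_I\simeq\Z$
and $\Pi(T)\simeq\Z\oplus\Z/q$, so that $K_F/P_F^\circ\simeq\Z/q$. Thus $P_F^\circ=K_F$ holds for all
$G$ and $F$ if and only if $k$ is perfect.

{\rm (ii)} Let $m\geq2$. Suppose that $L$ has characteristic $0$ and contains $\mu_{p^m}$, and that
$[k:k^p]\geq p^{2m}$. There is a division algebra $D$ of degree $p^m$ such that, for $G=SL_r(D)$ with
any $r\geq1$ and for every facet $F$, the group $K_F/P_F^\circ$ maps onto $\Z/p^{m-1}$.

{\rm (iii)} Let $p=2$ and $[k:k^2]\geq2^8$, with $L$ of either characteristic. There is an anisotropic
group of type $E_8$, split by a quadratic extension, for which $K_F\neq P_F^\circ$.
\end{thm}

In each of these examples, no homomorphism to $\pi_1(G)_I$ whatever cuts out $P_F^\circ$ from
$\Fix(F)$. Parts (ii) and (iii) also show that the connectedness of fixers in simply connected groups
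(\cite{BTII}, 4.6.32) fails for groups that are not quasi-split.

\medskip

We begin the proof of Theorem \ref{main}. Let $Z_0=Z(L)^0$ be the unique parahoric subgroup of $Z(L)$.

\begin{lemma}\label{local}
For $\Omega\subset A$ we have $P_\Omega^\circ\cap Z(L)=Z_0$ and $P_\Omega^\circ=Z_0U_\Omega$.
Consequently $G(L)^0=Z_0G^+$.
\end{lemma}

\begin{proof}
Since $Z_b$ fixes $A$, (M1) gives $Z_0\subset P_\Omega^\circ$. It also extends a regular cocharacter
$\lambda$ of $S$ to $\cG_\Omega^\circ$. By \cite{CGP}, 2.1.8, the subgroups $\mathcal U^\pm$ of
$\cG_\Omega$ contracted by $\pm\lambda$ are closed and smooth with connected fibers. Moreover the
centralizer $\mathcal C$ of $\lambda$ in $\cG_\Omega^\circ$ is closed and smooth, and
$\mathcal U^-\times\mathcal C\times\mathcal U^+$ is open in $\cG^\circ_\Omega$.

Centralizers of tori in connected groups are connected, so $\mathcal C$ is a connected model of $Z$.
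By (M1), $P_\Omega^\circ\cap Z(L)=\mathcal C(O)\subset Z_0$. An element of $U_a(L)$ fixing $\Omega$
lies in $\cG_\Omega(O)$, hence in $\mathcal U^\pm(O)$. So $U_\Omega\subset P^\circ_\Omega$. The
$O$-points of the open cell generate $P_\Omega^\circ$, because $k$-points are dense in the special
fiber. Hence $P_\Omega^\circ\subset G^b$, and (B2) gives
$P_\Omega^\circ=(P_\Omega^\circ\cap Z_b)U_\Omega=Z_0U_\Omega$. For the last assertion, note that
every element of $U_a(L)$ fixes an alcove of $A$, and that every facet is $G^+$-conjugate to one in $A$.
\end{proof}

The argument for the next lemma is that of \cite{P2}, Prop.~2.2.

\begin{lemma}\label{funct}
Let $\cH$ be a smooth affine $O$-group with connected fibers and $\varphi:\cH_L\to G$ a homomorphism.
Then $\varphi(\cH(O))\subset G(L)^0$.
\end{lemma}

\begin{proof}
The image is bounded, so it stabilizes a facet $F$. A subgroup of finite index of $\cH(O)$ fixes the
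vertices of $F$, and its reduction is dense in $\cH_k$. By (M1), $\varphi$ extends to $\cH\to\cG_F$,
and this factors through $\cG_F^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm (i)}]
Fix an alcove $C\subset A$. For a face $F$ of $C$, let $P_F=Z_bU_F$ be its stabilizer in $G^b$. By
Lemma \ref{local}, $P_F/P_F^\circ=Z_b/Z_0$. So there is a homomorphism $\delta_F:P_F\to Z_b/Z_0$ which
is the projection on $Z_b$ and is trivial on $U_F$. The $\delta_F$ are compatible with the inclusions
among the $P_F$.

The building is simply connected and $\bar C$ is a strict fundamental domain for $G^b$. Hence $G^b$ is
the colimit of the groups $P_F$ (\cite{BH}, II.12), and the $\delta_F$ define
$\delta:G^b\to Z_b/Z_0$. Its kernel contains all parahoric subgroups. Therefore
$G(L)^0\cap Z_b=Z_0$. Since $U_\Omega\subset G(L)^0\subset G^b$, we get for $\Omega\subset A$
\[
\Fix(\Omega)\cap G(L)^0=(Z_b\cap G(L)^0)\,U_\Omega=P_\Omega^\circ .
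\]
The remaining assertions follow from Lemma \ref{funct}.
\end{proof}

By functoriality, $\Pi$ commutes with products. Also $\Pi(\Res_{L'/L}G')=\Pi(G')$ for $L'/L$ finite
separable. One inclusion between the two subgroups of $G'(L')$ follows from (M4) and Lemma
\ref{funct}, the other from functoriality for $(\Res_{L'/L}G')_{L'}\to G'$.

\medskip

Let $I^w\subset I$ be the wild inertia group. An element $g\in G(L)$ of finite order $m$ prime to $p$
lies in a maximal $L$-torus $T$. Fixing $\mu_m\simeq\Z/m$, we may view $g$ as an $I$-invariant of
$X_*(T)/m$. Since $I^w$ is a pro-$p$ group,
\begin{equation}\label{tametorus}
g\ \text{lies in the subtorus of $T$ with cocharacter group } X_*(T)^{I^w}.
\end{equation}
The next lemma generalizes the theorem of Gille and of Prasad that quasi-splitness descends along tame
extensions (see \cite{P2}, Thm.~4.4). Step a) is modelled on \cite{P2}, Prop.~2.6.

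\begin{lemma}\label{tame}
Let $G$ be semisimple and anisotropic. Then $G$ is anisotropic over every finite tame extension, and
$G(L)$ has no non-trivial element of finite order prime to $p$.
\end{lemma}

\begin{proof}
By (\ref{tametorus}) the first assertion implies the second. Suppose that the first fails. Choose a
tame extension $L'$ over which the split rank $r>0$ is as large as possible. Its Galois group $\Gamma$
is cyclic of order prime to $p$, and fixes a point $x$ of the building over $L'$. For any such $x$,
$\Gamma$ acts semilinearly on the $O'$-group $\cH=\cG_x^\circ$, and $k$-linearly on $\cH_k$.

a) {\em For each $\Gamma$-stable torus of $\cH_{\bar k}$ there is a $\Gamma$-stable split torus of
$G_{L'}$ with the same $\Gamma$-module of cocharacters.} Let $\mathcal M$ be the split $O'$-torus with
these cocharacters. By (M3) the monomorphisms $\mathcal M\to\cH$ form a smooth $O'$-scheme $Y$, with a
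semilinear action of $\Gamma$. The scheme $Y_k^\Gamma$ is smooth and non-empty, so it has a $k$-point
$y$. Choose $\Gamma$-eigenvectors $z_1,\dots,z_d$ which, together with a uniformizer of $O'$, form a
regular system of parameters at $y$. The unique section of $Y$ through $y$ on which the $z_i$ vanish
is fixed by $\Gamma$. This proves the claim.

b) {\em After enlarging $L'$, we may take $x$ special.} The group $\cH_k$ contains a torus of dimension
$r$. By (St) and a), $G_{L'}$ has a $\Gamma$-stable maximal split torus $S'$. It remains maximal split
over each tame extension $L''\supset L'$. Normalize all valuations to extend $v$. The apartment $A'$ of
$S'$ is determined up to unique isomorphism by the action of the $L'$-points of the normalizer
(\cite{T1}, 1.2). So it is also the apartment over $L''$, compatibly with the Galois action.

The walls are the fixed hyperplanes of the reflections $m(u)$ attached to the elements $u\ne1$ of the
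root groups. Hence walls and special points over $L'$ remain so over $L''$. The special points over
$L''$ form a torsor under a lattice containing $[L'':L]^{-1}X_*(S')$. The union of these lattices lies
between $X_*(S')\otimes\Z_{(p)}$ and $X_*(S')\otimes\mathbb Q$, so it is a $\Z_{(p)}$-module. Therefore
the barycenter of the $\Gamma$-orbit of a special point of $A'$ is special over some $L''$. It is
fixed by the Galois group.

c) For $x$ special, the elements $m(u)\in\cH(O')$ normalize a torus of $\cH_k$ without centralizing
it. So $\cH_k$ is not solvable. Take a $\Gamma$-stable Borel pair of $\cH_{\bar k}$. The sum of the
positive coroots of the reductive quotient is a non-zero cocharacter fixed by $\Gamma$. By a), $G$ has
a non-zero cocharacter over $L$, a contradiction.
\end{proof}

\begin{lemma}\label{torsion}
If $g\in\Ker\kappa_G$ has finite order $m$ prime to $p$, then $g$ lies in a split torus of $G$. In
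particular $g\in G(L)^0$.
\end{lemma}

\begin{proof}
The map $I^\sharp\to I/I^w$ is surjective, since $\pi$ is a uniformizer of $L^\sharp$. For a finitely
generated $I$-module $M$, let $e$ be the projector of $M[1/p]$ given by averaging over $I^w$. It
commutes with $I$, and $I$ and $I^\sharp$ act on its image through the same group.

a) By (\ref{tametorus}), $\kappa^\sharp(g)$ is the class of some $\mu\in\pi_1(G)^{I^w}$. By assumption
$\mu=\sum(\gamma_i-1)\mu_i$ with $\gamma_i\in I$. Applying $e$, we see that a power of $p$ kills
$\kappa^\sharp(g)$. So does $m$, hence $\kappa^\sharp(g)=0$.

b) As $g$ fixes a point of the building over $L^\sharp$, it lies by \cite{HR} in $\cH(O^\sharp)$ for a
parahoric group scheme $\cH$. Its reduction $\bar g$ is semisimple, so it lies in a torus of the
special fiber. Lift this torus to a split torus $\mathcal S^\sharp$ in the smooth centralizer of $g$,
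and lift $\bar g$ to $s\in\mathcal S^\sharp[m]$. Then $gs^{-1}$ is killed by $m$ and has trivial
reduction, so $g=s$ by (M3). Thus $g$ lies in a split torus of $G_{L^\sharp}$.

c) Only this last property is used from now on. It persists when we replace $G$ by the connected
centralizer of $g$. Then $g$ is central, so it lies in every maximal $L^\sharp$-split torus, in
particular in one containing $S$. We may therefore replace $G$ by $Z$. Now $G_{\rm der}$ is
anisotropic, and $S$ is central and maps by an isogeny onto the maximal split subtorus of
$D=G/G_{\rm der}$.

The image of $g$ in $X_*(D)/m$ is $I$-invariant and comes from $X_*(D)^{I^\sharp}$. Applying $e$, we
see that it comes from $X_*(D)^I$. So it is the image of some $s\in S(L)$ of finite order prime to
$p$. Then $gs^{-1}\in G_{\rm der}(L)$ is trivial by Lemma \ref{tame}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm (ii)}]
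The factorization exists because $G(L)^0\subset G(L^\sharp)^0=\Ker\kappa^\sharp$.

a) Let $T$ be a maximal torus, split by a finite Galois extension $L'$. The residue degree $f$ of
$L'/L$ is a power of $p$. For $\Res_{L'/L}\Gm$, functoriality gives $\kappa=v\circ N_{L'/L}$, with
image $f\Z$. Each $\lambda\in X_*(T)$ defines a homomorphism $\Res_{L'/L}\Gm\to G$, so the class of
$f\lambda$ is in the image of $\kappa_G$. Thus $f$ kills the cokernel.

b) We have $\Ker\kappa_G\subset G(L)^1$. Since $G^+$ is transitive on alcoves, each class in
$G(L)^1/G(L)^0$ meets the stabilizer of $C$ in $G(L)^1$. This stabilizer is bounded, so it lies in
$\cH(O)$ for some model $\cH$. By Lemma \ref{funct}, $G(L)^1/G(L)^0$ is a quotient of $\pi_0(\cH_k)$.
Hence $\Delta(G)$ is finite.

Suppose that $h\in\cH(O)$ represents an element of $\Delta(G)$ of prime order $\ell\neq p$. Replacing
$h$ by a $p$-power of itself, we may assume that $\bar h$ is semisimple. The closure of
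$\langle\bar h\rangle$ is then the product of a torus and a finite group of order prime to $p$. So the
component of $\bar h$ contains a $k$-point of finite order prime to $p$. By (M3) it lifts to an element
of the same order, which contradicts Lemma \ref{torsion}.

c) Let $G$ split over a tame extension $L'$ of degree $n$. By Lemma \ref{tame}, $Z$ is a torus $T$, and
it splits over $L'$. Here $f=1$, so $\kappa_G$ and $\kappa_{T_{\rm sc}}$ are surjective. For
$t\in T(L)^1$ we have $t^n=N_{L'/L}(t)\in T(L)^0$ by Lemma \ref{funct}. Hence the $p$-group $\Delta(T)$
is trivial. Now $G(L)=T(L)G^+$, and $\pi_1(G)_I$ is the cokernel of $X_*(T_{\rm sc})_I\to X_*(T)_I$.
So every element of $\Delta(G)$ comes from $T_{\rm sc}(L)$. As $G_{\rm sc}$ is quasi-split,
$G_{\rm sc}(L)$ is generated by its root groups. Thus $\Delta(G)=1$.
\end{proof}

In particular, $\Pi(G)$ is a finite $p$-group when $G$ is simply connected.

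\begin{lemma}\label{inj}
If $G$ is semisimple and simply connected and $L'/L$ is tame, then $\Pi(G)\to\Pi(G_{L'})$ is injective.
\end{lemma}

\begin{proof}
Represent an element of the kernel by some $g$ in a bounded subgroup. Then $g$ and
$\Gamma={\rm Gal}(L'/L)$ have a common fixed point $x$ in the building over $L'$, and
$g\in\cG_x^\circ(O')$ by Theorem \ref{main} (i). By (M4), $\cH=(\Res_{O'/O}\cG^\circ_x)^\Gamma$ is a
model of $G$, and $g\in\cH(O)$. By (St), $\pi_0(\cH_k)$ has order prime to $p$. By Lemma \ref{funct}
so has $\eta_G(g)$, which is therefore trivial.
\end{proof}

\begin{lemma}\label{typeA}
Let $D$ be a central division algebra over $L$ and $G=SL_r(D)$. Then $G(L)^0$ contains the commutator
subgroup of $GL_r(D)$. If $p^2\nmid\deg D$, then $\Pi(G)=1$.
\end{lemma}

\begin{proof}
The commutator subgroup is generated by elementary matrices and by $[D^\times,D^\times]$, so we may
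assume $r=1$. Let $\fO$ be the maximal order of $D$. Since $D^\times/\fO^\times$ is cyclic,
$[D^\times,D^\times]$ is generated by the $[u,d]$ with $u\in\fO^\times$ and $d\in D^\times$. By (M1),
$u\mapsto[u,d]$ extends to a morphism from the group scheme of units of $\fO$ to the model whose
$O$-points are $G(L)$. The source has connected fibers, so the morphism lands in the identity
component.

Thus $\Pi(G)$ is a quotient of $SK_1(D)$. The degree of $D$ is a power of $p$, and $SK_1$ vanishes in
prime degree by Wang's theorem \cite{W}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm (iii)}]
The commutator map of $G$ factors through $G_{\rm ad}\times G_{\rm ad}\to G_{\rm sc}$. For the first
assertion it suffices to show that this map takes $L$-points into $G_{\rm sc}(L)^0$. Using products and
Weil restrictions, we may therefore assume for both assertions that $G$ is simply connected and
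absolutely almost simple. By Lemma \ref{inj} we may at any time replace $L$ by a tame extension.

a) If $G$ has type $A$, it becomes inner over a tame extension, and Lemma \ref{typeA} applies.

b) Otherwise, by Tits \cite{T2}, $G$ splits over an extension of degree prime to $p$, unless $G$ has
type $E_8$ and $p=5$. Such an extension is tame, so $\Pi(G)=1$ by (ii).

c) Let $G$ have type $E_8$ and $p=5$. As $G(L)^0$ is Zariski dense, every class in $\Pi(G)$ contains an
element $g$ of some maximal $L$-torus $T$. We may assume that $I$ acts on $X^*(T)$ through a $5$-group.
A Sylow $5$-subgroup of $W(E_8)$ lies in $W(A_4+A_4)$. Hence $T$ lies in a subgroup
\[
H=(SL_1(B)\times SL_1(B'))/\mu_5 ,
\]
where $B,B'$ are central simple of degree $5$ and $\mu_5$ embeds in both factors. The center of $H$
splits ${\rm Lie}\,G/{\rm Lie}\,H$ over $L$ into four absolutely irreducible representations of shape
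$5\otimes10$. Their Tits algebras are thus trivial, so $B$ and $B'$ generate the same subgroup of the
Brauer group. If they are split, so is $G$ and we are done. Assume that they are not.

The kernel of the boundary map $\partial:H(L)\to L^\times/L^{\times5}$ lies in $G(L)^0$ by Lemma
\ref{typeA}. We have $\partial g=\Nrd(b)$ for some $b\in B^\times$. Multiplying $b$ by a general
element of norm $1$, we may assume that it generates a separable maximal subfield $E$. After a tame
extension $E/L$ is cyclic, say with generator $\omega$. The field $E$ also embeds in $B'$. The two
norm-one tori of $E$ give a maximal torus $T'\subset H$, and $\partial g=\partial t$ for some
$t\in T'(L)$. So it suffices to treat $t$.

The lattice $X=X_*(T')$ has rank $2$ over $\Z[\omega]\simeq\Z[\zeta_5]$. Choose coroots
$\alpha_1,\alpha_2$ forming a basis of $X/(1-\omega)X$. By Nakayama's lemma,
$\Z[\omega]\alpha_1\oplus\Z[\omega]\alpha_2$ has index $m$ prime to $5$ in $X$. From
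$\sum_j\omega^j=0$ we get $(\alpha_i,\omega\alpha_i)+(\alpha_i,\omega^2\alpha_i)=-1$. So the orbit of
$\alpha_i$ is an extended Dynkin diagram of type $A_4$. Hence $\Z[\omega]\alpha_i$ is the cocharacter
group of a maximal torus $T_i$ in a simply connected group of inner type $A_4$ which maps to $G$. Now
$t^m$ comes from $T_1(L)\times T_2(L)$, so $t^m\in G(L)^0$ by Lemma \ref{typeA}. As $\Pi(G)$ is a
$5$-group, $t\in G(L)^0$.
\end{proof}

\medskip

We turn to the examples. Components will be detected as follows.

\begin{lemma}\label{finite}
Let $\cH$ be a connected model and $f$ a regular function on $\cH_L$ with $f(\cH(O))\subset O$. If $f$
takes finitely many values modulo $\pi^n$ on $\cH(O)$, then it is constant modulo $\pi^n$ there.
\end{lemma}

\begin{proof}
By (M1), $f\in O[\cH]$. If $n\geq1$, its reduction takes finitely many values on a dense subset of the
integral scheme $\cH_k$, so it is constant. Apply induction to $(f-f(1))/\pi$.
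\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} {\rm (i)}]
Choose $t\in O$ with $\bar t\notin k^p$. Define $L_1/L$ by the polynomial $X^q+\pi X-t$, and $L_2/L_1$
by $X^q+\pi X-\pi$. Both are separable of degree $q$. The first has ramification index $1$ and the
second is totally ramified. Let $T$ be the cokernel of
\[
\Res_{L_1/L}\Gm\longrightarrow\Gm\times\Res_{L_2/L}\Gm,\qquad x\longmapsto(N_{L_1/L}\,x,\ x).
\]
Then $X_*(T)_I=\Z^2/\Z(1,q)\simeq\Z$. By Hilbert 90, $T(L)=(L^\times\times L_2^\times)/L_1^\times$.
The normalized valuations $v,v_2$ of $L,L_2$ give a surjection
\[
\phi:T(L)\longrightarrow\Z^2/\Z(q,q)\simeq\Z\oplus\Z/q .
\]
Its kernel is the image of the units, so it lies in $T(L)^0$ by Lemma \ref{funct}.

Conversely, let $(a,y)\in T(L)^0$. The character $a^{-q}N_{L_2/L}(y)$ shows that $v(a)=v_2(y)$. The
torus $T_{L_1}$ maps to $T_1=(\Res_{L_2/L_1}\Gm)/\Gm$, with $(a,y)$ going to $y$. By functoriality
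$y\in T_1(L_1)^0$. Since $\kappa_{T_1}(y)=v_2(y)\bmod q$, we get $q\mid v_2(y)$. So
$T(L)^0=\Ker\phi$. Finally $\Ker\kappa_T=T(L)^1$ is the preimage under $\phi$ of the torsion subgroup.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} {\rm (ii)}]
Put $n=p^m$, let $\zeta$ be a primitive $p$-th root of unity, and rescale $v$ so that $v(p)=1$. Choose
$t_1,\dots,t_{2m}\in O$ with $p$-independent residues. Let $D$ be the tensor product of the symbol
algebras $(t_{2i-1},t_{2i})_\zeta$ of degree $p$, with the usual generators $x_i$, $x_i^p=t_i$. Let
$\fO$ be the $O$-span of the monomials in the $x_i$. Then $\fO/(\zeta-1)$ is commutative, and
$\fO/\pi$ is the field $k(\bar t_1^{1/p},\dots,\bar t_{2m}^{1/p})$. So $D$ is a division algebra with
valuation ring $\fO$, and $D^\times=L^\times\fO^\times$.

a) For $z\in\fO$, the reduced trace is $n$ times the coefficient of the monomial $1$. Let
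$s_j(z)\in O$, $0\le j\le n$, be the elementary symmetric functions of the reduced eigenvalues of $z$.
Newton's identity
\[
j\,s_j(z)=\sum_{l=1}^j(-1)^{l-1}s_{j-l}(z)\Trd(z^l)
\]
shows that $s_j(z)\in(n/j)O$ for $j\geq1$. It follows that the terms with $l<j$ lie in $n\pi O$. If
$p\mid j$, then $\bar z^j\in k$, and therefore
\begin{equation}\label{lead}
(j/n)\,s_j(z)\equiv(-1)^{j-1}\bar z^j \pmod \pi .
\end{equation}
In particular $\Nrd(z)\equiv\bar z^n$.

b) {\em If $\Nrd(g)=1$, then $g$ is congruent modulo $\zeta-1$ to an element of $\mu_n$.} By a),
$g\in1+\pi\fO$. Multiply $g$ by an element of $\mu_n$ so that $\delta=v(g-1)>0$ is as large as
possible, and suppose that $\delta<1/(p-1)$. Write $g=1+cz$ with $c\in L$ and $z\in\fO^\times$. Then
\[
\sum_{j=1}^n c^js_j(z)=0 .
\]
The $j$-th term has valuation at least $w(j)=m-v(j)+j\delta$, with equality if $p\mid j$, by
(\ref{lead}). The minimum of $w$ is attained only at powers of $p$. The differences
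$w(p^{i+1})-w(p^i)=p^i(p-1)\delta-1$ increase strictly with $i$, and the first is negative. As the sum
vanishes, the minimum must be attained exactly twice, at $p^i$ and $p^{i+1}$ with $1\le i<m$. So
$\delta=1/(p^i(p-1))$.

We may therefore take $c=\xi-1$, where $\xi\in\mu_n$ has order $p^{i+1}$. By (\ref{lead}), the
cancellation of the two leading terms reads $\bar z^{p^{i+1}}=\varepsilon\bar z^{p^i}$, with
$\varepsilon\in k$ independent of $z$. This also applies to $z=1$, since $\Nrd(\xi)=1$. So
$\varepsilon=1$, and $\bar z$ is the class of an integer $a$. But then $v(\xi^{-a}g-1)>\delta$, a
contradiction.

c) By b), reduction modulo $\zeta-1$ maps the norm-one group of $D$ onto
$\mu_n/\mu_p\simeq\Z/p^{m-1}$. It kills $[D^\times,D^\times]=[\fO^\times,\fO^\times]$. Composing with
the Dieudonn\'e determinant, we get $\rho:G(L)\to\mu_n/\mu_p$, which is trivial on $G^+$. Take $S$
diagonal. On $Z_b$ the map $\rho$ is ${\rm diag}(d_1,\dots,d_r)\mapsto d_1\cdots d_r\bmod(\zeta-1)$. By
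Lemma \ref{finite}, applied to the coordinates of $d_1\cdots d_r$, it is trivial on $Z_0$. So $\rho$
kills $G(L)^0=Z_0G^+$. On the other hand the matrices ${\rm diag}(\xi,1,\dots,1)$ with $\xi\in\mu_n$
fix $A$ and map onto $\mu_n/\mu_p$. Since $\kappa_G$ is trivial, they lie in $K_F$ for all
$F\subset A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} {\rm (iii)}]
Let $G_0$ be the Chevalley group of type $E_8$ over $O$, with split torus $T$, root lattice $Q$ and
Chevalley basis $e_\alpha,h_\alpha$. Two roots are congruent modulo $2Q$ only if they are equal or
opposite. Let $t:Q\to O^\times$ be a homomorphism sending a basis to elements with $2$-independent
residues. Then the residues of the $t(\alpha)$, $\alpha>0$, are linearly independent over $k^2$. Let
$\theta\in G_0(O)={\rm Aut}(G_0)$ be the involution
\[
h_\alpha\mapsto-h_\alpha,\qquad e_\alpha\mapsto-t(\alpha)e_{-\alpha}.
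\]
Let $L'/L$ be a separable totally ramified quadratic extension, with involution $\sigma$. Let $G$ be
the twist of $G_0$ with $G(L)=\{g\in G_0(L'):\theta\sigma(g)\theta^{-1}=g\}$. Then $\theta\in G(L)$.

a) {\em The centralizer of $\theta$ in $G_0(k)$ is $\{1,\theta\}$.} On
$\mathfrak g={\rm Lie}\,G_{0,k}$ take the invariant symmetric form with $(e_\alpha,e_{-\alpha})=1$. It
is alternating on $\mathfrak t={\rm Lie}\,T_k$. The function $\beta(X)=(X,\theta X)$ is additive, and
for $h\in\mathfrak t$
\[
\beta\Bigl(h+\sum x_\alpha e_\alpha\Bigr)=\sum_{\alpha>0}t(\alpha)\bigl(x_\alpha+t(\alpha)^{-1}x_{-\alpha}\bigr)^2 .
\]
So $\beta(X)=0$ implies $\theta X=X$.

Let $g\in G_0(k)$ commute with $\theta$. Then $g$ preserves $\beta$, so $\beta(gX-X)=0$ for all $X$.
Hence $(g-1)(\theta-1)=(\theta-1)(g-1)=0$. Thus $g$ fixes $e_\alpha+t(\alpha)e_{-\alpha}$, and also its
restricted square $t(\alpha)h_\alpha$. So $g$ centralizes $\mathfrak t$. No root vanishes on
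$\mathfrak t$, so $g$ normalizes $T_k$. Its image in the Weyl group is trivial on $Q/2Q$, hence is
$\pm1$. So $g$ or $g\theta$ is an element of $T(k)$ equal to its own inverse, that is, $1$.

b) {\em No proper parabolic $k$-subgroup is $\theta$-stable.} Otherwise let $U$ be its unipotent
radical and $V$ the group of central elements of $U(k)$ killed by $2$. This is an infinite
$\mathbb F_2$-vector space on which $(\theta-1)^2=0$. So $V^\theta$ is infinite, contrary to a).

c) The involution $\theta\sigma$ of the building of $G_0$ over $L'$ fixes the vertex $x$ with
stabilizer $G_0(O')$. It acts through $\theta$ on the link of $x$, which is the spherical building of
$G_{0,k}$. Its fixed locus is convex, so by b) it is $\{x\}$. Hence $G(L)\subset G_0(O')$, and $G$ is
anisotropic. By a), reduction maps $K_F=G(L)$ onto $\{1,\theta\}$. Write the matrix coefficients of the
adjoint representation as $f+f'\pi'$, with $f,f'\in L[G]$ and $\pi'$ a uniformizer of $L'$. Lemma
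\ref{finite}, applied to the functions $f$, shows that $P_F^\circ$ reduces to $1$.
\end{proof}

\begin{Remark}
That component groups of tori can deviate at $p$ from the perfect case is known from the work of Brahm
\cite{Br}; see also \cite{OS}, 4.4, for other pathologies of such tori. Example (ii) was suggested by
the formula $SK_1(D)\simeq\mu_n/\mu_e$ for tame totally ramified division algebras, cf.~\cite{HW};
here $p$-independent units take the place of independent uniformizers. Unipotent elements lying in no
proper parabolic subgroup were studied by Tits, and the idea of twisting by them over a valued field is
taken from Gille \cite{Gi}.
\end{Remark}

\medskip

Finally we extend Proposition 8 and Lemma 14 of \cite{HR}. Define the {\em Iwahori-Weyl group} as
$\widetilde W=N(L)/Z_0$. It is an extension of the relative Weyl group by $\Pi(Z)$. For a facet
$F\subset A$ put $\widetilde W_F=(N(L)\cap P_F^\circ)/Z_0$. Let $W_a$ be the affine Weyl group of $A$.

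\begin{prop}
We have $(N(L)\cap G(L)^0)/Z_0=W_a$, and $\eta_G$ maps the stabilizer of $C$ in $\widetilde W$
isomorphically onto $\Pi(G)$. Thus $\widetilde W\simeq W_a\rtimes\Pi(G)$. For facets $F,F'\subset A$,
\[
P_F^\circ\backslash G(L)/P_{F'}^\circ\simeq\widetilde W_F\backslash\widetilde W/\widetilde W_{F'} .
\]
\end{prop}

\begin{proof}
An element of $N(L)\cap P_C^\circ$ fixes $A$, so $N(L)\cap P_C^\circ=Z_0$ by Lemma \ref{local}. By (B2)
and Theorem \ref{main} (i), the groups $P_C^\circ$ and $N(L)\cap G(L)^0$ form a Tits system in
$G(L)^0$, with Weyl group $W_a$ and with facet stabilizers $P_F^\circ$. Since $G(L)=N(L)G(L)^0$ and
$W_a$ is simply transitive on alcoves, the first assertions follow.

Now $\eta_G$ is constant on the double cosets on either side. For $n\in N(L)$, right translation by
$n^{-1}$ identifies the two fibers over $\eta_G(n)$ with $P_F^\circ\backslash G(L)^0/P^\circ_{nF'}$ and
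$\widetilde W_F\backslash W_a/\widetilde W_{nF'}$. These agree by the Bruhat decomposition of the Tits
system.
\end{proof}

\begin{Remark}
Two questions remain open. We have no formula for the $p$-group $\Delta(G)$ in general, and for
$p=2,3$ we do not know whether $\Pi(G)$ is always abelian. It is abelian for quasi-split $G$, since
then $Z$ is a torus. In all cases its commutator subgroup lies in $\Delta(G)$.
\end{Remark}

\end{document}
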